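\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\newcommand{\MS}{\mathcal S}
\newcommand{\MK}{\mathcal K}
\newcommand{\MR}{\mathcal R}
\newcommand{\MG}{\mathcal G}
\newcommand{\MC}{\mathcal C}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[The normalized depth function of bipartite graphs]{Dominating Sets and the Normalized Depth Function of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erey, Herzog, Hibi and Saeedi Madani conjectured that the normalized depth function of squarefree powers is nonincreasing. This fails for general squarefree monomial ideals and is open for edge ideals. We prove it for the edge ideal of every bipartite graph, over every field. The proof links two consecutive squarefree powers through a family of monomial ideals in the exterior algebra, and extracts a dominating set from their cohomology.
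\end{abstract}

\maketitle

\section*{Introduction}

How the depth of an ideal changes along its powers is a basic question in commutative algebra, and for edge ideals it is closely tied to matching theory. This paper treats the question for squarefree powers. We show that for a bipartite graph the depth grows by at most two from one squarefree power to the next.

Let $G$ be a finite simple graph on $V$ with matching number $\nu(G)$, let $K$ be a field, and let $I(G)\subset S=K[t_v:v\in V]$ be the edge ideal. The $k$-th \emph{squarefree power} $I(G)^{[k]}$, studied since \cite{BHZN}, is generated by the products of $k$ disjoint edges. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM} defined the \emph{normalized depth function} of a squarefree monomial ideal, which for $I(G)$ is
\[
g_G(k)=\depth\big(S/I(G)^{[k]}\big)-(2k-1),\qquad 1\le k\le\nu(G),
\]
and conjectured that it is nonincreasing. Seyed Fakhari \cite{SF} disproved the conjecture for general squarefree monomial ideals. For edge ideals it is still open; see \cite{SW} for a recent account. It holds for graphs with disconnected complement \cite{EHHM}, and Crupi, Ficarra and Lax proved it for forests \cite{CFL}. Depth computations for further families, such as paths, cycles and whisker graphs, appear in \cite{FHH,DRS,GS}. The analogous statement for ordinary powers of edge ideals was recently proved by Wang and Lu \cite{WL}. Their argument duplicates vertices, which is not possible for squarefree powers. Our main result settles the bipartite case.

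\begin{Theorem}[Theorem \ref{thm:main}]
Let $G$ be a bipartite graph. Then $g_G(k+1)\le g_G(k)$ for all $1\le k<\nu(G)$, over every field.
\end{Theorem}

We do not settle the conjecture for graphs with odd cycles. The bipartite case already lies far from that of forests: the suspension of any finite complex is homotopy equivalent to the independence complex of a bipartite graph \cite{Bar}. Accordingly, we compare $g_G(k)$ and $g_G(k+1)$ without computing either. The method also relates the squarefree powers of different graphs.

\begin{Corollary}[Corollary \ref{cor:edge}]
If $xy$ is an edge of a bipartite graph $G$ and $1\le k\le\nu(G-x-y)$, then $g_G(k+1)\le g_{G-x-y}(k)$.
\end{Corollary}

Section \ref{sec:prel} expresses $g_G$ through cochain complexes in the exterior algebra. Section \ref{sec:min} shows that $g_G(k)=0$ implies $g_G(k+1)=0$. In Section \ref{sec:states} we introduce \emph{states}, which prescribe for some vertices that they occur or that they are paired with a given neighbor. When $g_G(k+1)$ is large, cohomology attached to the $k$-th power survives while we make such a prescription for one vertex after another, all on the same side of the bipartition. Section \ref{sec:dom} shows that cohomology surviving to the end produces a dominating set of small cost. In Section \ref{sec:main} we show that such a set makes $g_G(k+1)$ small, which completes the proof.

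\section{Preliminaries}\label{sec:prel}

We collect the tools used later. We write $Z+v$, $Z-v$ and $Z\sd v$ for the union, difference and symmetric difference of $Z$ and $\{v\}$. The closed neighborhood of $U\subseteq V$ is $N[U]$, and $U$ is \emph{dominating} if $N[U]=V$.

\subsection*{Matchings.}
For $Z\subseteq V$ set
\[
\nu(Z)=\nu(G[Z]),\qquad \delta(Z)=|Z|-2\nu(Z),\qquad \rho(Z)=|Z|-\nu(Z).
\]
Note that $\rho(Z)$ is at least the size of any independent subset of $Z$. We call $Z$ \emph{matchable} if $\delta(Z)=0$. Since $\delta(Z\sd v)=\delta(Z)\pm1$, the number $\delta(Z)$ is the minimum of $|Z\sd B|$ over all matchable $B$.

A set $J\subseteq V$ is \emph{reducing} for $Z$ if $\delta(Z\sd J)=\delta(Z)-|J|$. Equivalently, $J\subseteq Z\sd B$ for some matchable $B$ nearest to $Z$. Thus subsets of reducing sets are reducing. The following facts are immediate.
\begin{itemize}
\item[(R1)] If $J$ is reducing for $Z$ and the vertex $w$ is not, then $J+w$ is reducing for $Z\sd w$.
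\item[(R2)] A vertex outside $Z$ is reducing for $Z$ if and only if it has a neighbor in $Z$ that is reducing for $Z$.
\end{itemize}
The next lemma is a form of the exchange property of matchable sets; compare \cite{Bou}.

\begin{Lemma}\label{lem:exchange}
Let $a,b,c$ be distinct. If $\{a,b\}$ and $\{c\}$ are reducing for $Z$, then so is $\{a,c\}$ or $\{b,c\}$.
\end{Lemma}

\begin{proof}
Choose nearest matchable sets $B,B'$ with $a,b\in Z\sd B$ and $c\in Z\sd B'$. We may assume that $c\notin Z\sd B$, so $c\in B\sd B'$. Perfect matchings of $B$ and $B'$ give an alternating path from $c$ to another vertex $d\in B\sd B'$, and both $B\sd\{c,d\}$ and $B'\sd\{c,d\}$ are matchable. Since $B'$ is nearest, $d\notin Z\sd B'$, and so $d\in Z\sd B$. Hence $B\sd\{c,d\}$ is also nearest. It differs from $Z$ in $c$ and in at least one of $a,b$.
\end{proof}

\subsection*{Combinatorial Topology.}
Let $E$ be the exterior algebra over $K$ on $e_v$, $v\in V$, with monomial basis $e_Z$. Let $\partial_v$ be contraction by $v$, and put $\ell=\sum_ve_v$. Then $\ell\partial_v+\partial_v\ell=1$. The \emph{support} of an element of $E$ is the family of sets $Z$ for which $e_Z$ has nonzero coefficient.

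For $U\subseteq V$, the \emph{secant complex} $\Sigma_j(U)$ consists of the sets $Z\subseteq U$ with $\rho(Z)\le j$. Its faces have at most $2j$ elements, and those with $2j$ elements are the matchable sets of that size. The following result is in \cite[Lemma 3.1]{WL}. We include a direct proof.

\begin{Lemma}\label{lem:secant}
If $G[U]$ is connected, the reduced homology of $\Sigma_j(U)$ is concentrated in dimension $2j-1$.
\end{Lemma}

\begin{proof}
Order $U$ as $v_1,\dots,v_n$ so that each $v_i$ with $i>1$ has an earlier neighbor. Put $\MC_0=\Sigma_j(U)$ and $\MC_i=\{Z\in\MC_{i-1}:Z\sd v_i\notin\MC_{i-1}\}$. The discarded faces form an acyclic matching \cite[Lemma 4.1]{Jon}. We claim that, for $i\ge1$, $Z\in\MC_i$ if and only if $\rho(Z)=j$ and
\begin{itemize}
\item[(a)] none of $v_1,\dots,v_i$ is reducing for $Z$;
\item[(b)] for each $v_t\in Z$ with $t\le i$, some $v_s$ with $s<t$ is reducing for $Z-v_t$.
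\end{itemize}
The critical faces then have $\delta=0$, hence size $2j$, and the lemma follows.

The claim is clear for $i=1$. Let $i>1$, let $v=v_i$, and let $u$ be an earlier neighbor of $v$. Suppose that $v\in Z\in\MC_{i-1}$ and that $v$ is reducing for $Z$. By (a) and (R2), $u\in Z$. By (b), some $w$ earlier than $u$ is reducing for $Z-u$. Now $\{u,v\}$ is reducing for $Z-u$ and $\{u,w\}$ is not, so $\{v,w\}$ is, by Lemma \ref{lem:exchange}. Restoring the edge $uv$ gives $\delta(Z\sd w)<\delta(Z)$, contrary to (a).

If $v\notin Z\in\MC_{i-1}$ and $v$ is not reducing, then $\rho(Z+v)>j$ and $Z\in\MC_i$. It remains to compare $Z$ and $Z+v$ when $v\notin Z$ is reducing for $Z$. If $Z\in\MC_{i-1}$, then $Z+v\in\MC_{i-1}$: condition (a) follows from (R1), and (b) from Lemma \ref{lem:exchange} applied to $Z-v_t$ and $\{v_t,v\}$. If $Z+v\in\MC_{i-1}$ and $Z$ satisfies (a) for $i-1$, then $Z$ satisfies (b) by (R1). So $Z\notin\MC_i$, and a face $Z+v\in\MC_{i-1}$ lies in $\MC_i$ exactly when an earlier vertex is reducing for $Z$. This proves the claim.
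\end{proof}

For connected $G[U]$, let $j^*(U)\ge0$ be the largest $j$ for which some nonzero element of $E$, supported on matchable $2j$-subsets of $U$, is killed by $\sum_v\partial_v$. By Lemma \ref{lem:secant}, $\Sigma_j(U)$ is acyclic for $j>j^*(U)$. The \emph{cost} of $U$ is
\[
\kappa(U)=|U|-j^*(U).
\]
A single vertex has cost $1$, we have $\kappa(U)\ge|U|/2$, and adding a neighbor to $U$ raises the cost by at most one. For arbitrary $U$, let $c(U)$ be the number of components of $G[U]$ and $\kappa(U)$ the sum of their costs. By \cite[Theorem 3.2]{WL}, $\kappa(U)-c(U)$ is the maximum size of a join in $G[U]$, but we shall not need this.

\subsection*{Commutative Algebra.}
For $W\subseteq V$, let $C_k(G,W)\subseteq E$ be spanned by the $e_Z$ with $W\subseteq Z$ and $\nu(Z)\ge k$. It is a cochain complex under left multiplication by $\ell$. We have
\begin{equation}\label{eq:g}
g_G(k)=\min\{s:H^{2k+s}(C_k(G,W))\ne0\text{ for some }W\subseteq V\}.
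\end{equation}
Indeed, $e_WE/C_k(G,W)$ is the shifted cochain complex of the link of $W$ in the Stanley--Reisner complex of $I(G)^{[k]}$. By Hochster's formula \cite[Theorem 5.3.8]{BH}, $\depth S/I(G)^{[k]}$ is the least degree in which one of these quotients has cohomology. Moreover, $e_WE$ is exact for $W\ne V$, and $W=V$ does not affect the minimum because the depth is less than $|V|$. For $k>\nu(G)$ we put $g_G(k)=\infty$.

For $v\notin W$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to C_k(G,W+v)\to C_k(G,W)\to C_k(G-v,W)\to0,
\end{equation}
and therefore
\begin{equation}\label{eq:del}
g_G(k)\le g_{G-L}(k)+|L|\quad\text{for all }L\subseteq V.
\end{equation}

For $k\ge1$, a \emph{$k$-form} of $G$ is a nonzero $\alpha\in E$ with $\ell\alpha=0$ that is supported on matchable $2k$-sets. By \eqref{eq:g}, a $k$-form exists if and only if $g_G(k)=0$. A form of a spanning subgraph is a form of $G$, and a graph with a form has no isolated vertices. Conversely, it is proved in \cite{EHHM} that
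\begin{equation}\label{eq:top}
g_G(\nu(G))=0\quad\text{if $G$ has no isolated vertices.}
\end{equation}

\section{Squarefree powers of minimum depth}\label{sec:min}

In this section we treat the value $0$ of $g_G$, which starts the induction, and we construct forms from dominating sets. From now on, $G$ is bipartite with sides $X$ and $Y$.

\begin{Theorem}\label{thm:zero}
If $g_G(k)=0$ and $k<\nu(G)$, then $g_G(k+1)=0$.
\end{Theorem}

\begin{proof}
Suppose that $G$ has no $(k+1)$-form. Let $H$ be a minimal spanning subgraph having a $k$-form $\alpha$. Write $\ell=\ell_X+\ell_Y$. Matchable sets meet both sides equally, so $\ell_X\alpha=\ell_Y\alpha=0$. Fix an edge $xy$ of $H$ with $x\in X$, and let $H'$ be $H$ without this edge. Write $\alpha=\alpha_0+e_xe_y\theta$, where $\alpha_0$ collects the sets matchable in $H'$ and $\theta$ involves neither $x$ nor $y$.

\medskip
\noindent\textbf{Step 1: $\ell_X\ell_Ye_xe_y\theta=0$.}
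This element is killed by $\ell$. So it suffices to show that its coefficient vanishes at each set $T$ that is not matchable in $H$. Let $\Pi$ consist of the pairs $(a,b)\in(T\cap X)\times(T\cap Y)$ with $T-a-b$ matchable in $H$. Put $w(a,b)=0$ if that set is matchable in $H'$, and $w(a,b)=1$ otherwise.

Take $(a,b),(a',b')\in\Pi$ with $a\ne a'$ and $b\ne b'$, together with corresponding perfect matchings. The alternating path from $a$ does not end at $b$, since $T$ is not matchable, nor at $b'$, by parity. Switching along it gives perfect matchings for $(a',b)$ and $(a,b')$ with the same multiset of edges. Hence $\Pi$ is a product set and, by symmetry, $w(a,b)+w(a',b')=w(a',b)+w(a,b')$. Thus $w(a,b)=w_1(a)+w_2(b)$ for some integer functions $w_1,w_2$.

Let $c_{ab}$ be the coefficient of $e_T$ in $e_ae_b\alpha$. This matrix is supported on $\Pi$ and has zero row and column sums. The coefficient in question is therefore $\sum w(a,b)c_{ab}=0$.

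\medskip
\noindent\textbf{Step 2: The support of $\alpha$.}
By Step 1,
\[
\ell_X\ell_Y\theta=e_xe_y\theta+e_x(\ell_Y-e_y)\theta+(\ell_X-e_x)e_y\theta.
\]
A set in the support of the middle term has the form $Z+x+b$, where $Z\in\supp\theta$ and $Z+x+y+b\in\supp(\ell_Y\alpha_0)$. A perfect matching of $Z$ therefore has an augmenting path in $H'[Z+x+y+b]$. This path joins $x$ to $b$, because $Z+x+y$ is not matchable in $H'$. So the middle term, and likewise the last, is supported on sets matchable in $H'$. The same holds for $\alpha-\ell_X\ell_Y\theta$, which must vanish by the minimality of $H$.

Consequently every $B\in\supp\alpha$ meets $xy$, and if $x,y\in B$ then every perfect matching of $H[B]$ uses $xy$. Since the edge was arbitrary, $B$ is a vertex cover of $H$ and $H[B]$ consists of $k$ disjoint edges.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Fix $B\in\supp\alpha$ and let $v\notin B$. Since $\ell\alpha=0$, some $B+v-v'$ with $v'\in B$ lies in $\supp\alpha$, and $v,v'$ are on the same side. Step 2, applied to both sets, shows that $v$ and $v'$ are leaves of $H$ with the same neighbor. Hence $H$ is a disjoint union of $k$ stars. Adding the edges of $G$ one at a time, we reach a spanning subgraph with matching number $k+1$. It has a $(k+1)$-form by \eqref{eq:top}, a contradiction.
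\end{proof}

\begin{Lemma}\label{lem:raise}
Let $G$ have no isolated vertices, and let $m\le\nu(G)$. If $G-L$ has a $j$-form with $j\le m$, then $g_G(m)\le|L|$.
\end{Lemma}

\begin{proof}
If $\nu(G-L)\ge m$, use Theorem \ref{thm:zero} and \eqref{eq:del}. Otherwise restore the vertices of $L$ in steps. Add one vertex adjacent to the current graph if there is one, and two adjacent vertices if there is none. No step creates an isolated vertex or raises the matching number by more than one. Stop at matching number $m$, and apply \eqref{eq:top} and \eqref{eq:del}.
\end{proof}

When every vertex of $U$ carries a leaf, the next construction is the Alexander duality used for whisker graphs in \cite{GS}.

\begin{Lemma}\label{lem:block}
Let $H$ be a graph with at least two vertices and a connected dominating set $U$. Then $H$ has a $j$-form with $j\le\kappa(U)$.
\end{Lemma}

\begin{proof}
If $U=V(H)$, use \eqref{eq:top} and $\nu(H)\le|U|/2\le\kappa(U)$. Otherwise attach each vertex outside $U$ to a neighbor in $U$. Order $U$ so that the first vertex has something attached and every other vertex has an earlier neighbor. Let $\zeta$ be a cycle as in the definition of $j^*(U)$, and put $U'=U$ and $U''=\emptyset$.

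Go through $U$ in reverse order, and modify the data at each vertex $u$ that has nothing attached. If $\partial_u\zeta\ne0$, replace $\zeta$ by $\partial_u\zeta$ and move $u$ from $U'$ to $U''$. If $\partial_u\zeta=0$, remove $u$ from $U'$ and attach it to an earlier neighbor. Throughout, $\zeta$ is a nonzero cycle supported on sets $Z\subseteq U'$ for which $Z\cup U''$ is matchable of size $2j^*(U)$.

At the end, let $\lambda_u\ne0$ be the sum of the $e_v$ with $v$ attached to $u\in U'$. The Hodge dual $\zeta^*=\sum\pm\zeta_Ze_{U'\setminus Z}$ is killed by $\sum_{u\in U'}e_u$. Substitute $\lambda_u$ for $e_u$ in $\zeta^*$, and multiply by $e_{U'\cup U''}$. The result is nonzero and is killed by $\ell$. It is supported on matchable sets of size $2(|U'|+|U''|-j^*(U))\le2\kappa(U)$.
\end{proof}

\section{States and their complexes}\label{sec:states}

A \emph{state} $\MS$ consists of a set $W\subseteq V$ and a sequence of disjoint edges $x_1y_1,\dots,x_py_p$ avoiding $W$, with $x_i\in X$ and $y_i\in Y$. These edges are the \emph{pairs} of $\MS$, and each is labelled \emph{pendant} or \emph{open}. A vertex is \emph{free} if it lies neither in $W$ nor in a pair.

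A set $Z\subseteq V$ is \emph{admissible} if it contains $W$, contains $y_i$ for each pendant pair, and meets each open pair. Let $\bar Z$ be obtained from $Z$ by removing all pairs contained in $Z$, and put
\[
f(Z)=\nu(\bar Z)+\tfrac12|Z\setminus\bar Z|=\tfrac12\big(|Z|-\delta(\bar Z)\big).
\]
Adding a vertex $w$ to an admissible set $Z$ replaces $\bar Z$ by $\bar Z\sd\bar w$. Here $\bar w$ is the partner of $w$ if $w$ is paired, and $\bar w=w$ otherwise. The value of $f$ increases by one if $\bar w$ is reducing for $\bar Z$, and is unchanged otherwise. Hence
\[
C_j(\MS)=\operatorname{span}\{e_Z:Z\text{ admissible},\ f(Z)\ge j\}
\]
is a subcomplex of $(E,\ell)$. If there are no pairs, it equals $C_j(G,W)$. A complex is \emph{$q$-exact} if its cohomology vanishes in all degrees at most $q$.

We write $\MS+A$ for the state with $W$ replaced by $W\cup A$. Let $xy$ be an edge with free ends $x\in X$ and $y\in Y$. We denote by $\MS[x\to y]$ and $\MS[xy]$ the states obtained by appending it as a pendant and as an open pair. Let $D_j,A_j,B_j,F_j$ be spanned by the $e_Z$, with $Z\subseteq V-x-y$ admissible for $\MS$, such that respectively
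\[
f(Z)\ge j,\qquad f(Z+x)\ge j,\qquad f(Z+y)\ge j,\qquad f(Z+x+y)\ge j.
\]
They are complexes under $d=\ell-e_x-e_y$, and
\[
D_j\subseteq F_{j+1}\subseteq A_j\cap B_j,\qquad A_j+B_j\subseteq D_{j-1}.
\]
In this notation,
\begin{align*}
C_j(\MS)&=D_j\oplus e_xA_j\oplus e_yB_j\oplus e_xe_yF_j,\\
C_j(\MS[xy])&=e_xA_j\oplus e_yB_j\oplus e_xe_yD_{j-1},\\
C_j(\MS[x\to y])&=e_yB_j\oplus e_xe_yD_{j-1},
\end{align*}
and the differential is
\begin{equation}\label{eq:diff}
\ell(\eta+e_x\beta+e_y\xi+e_xe_y\theta)=d\eta+e_x(\eta-d\beta)+e_y(\eta-d\xi)+e_xe_y(\xi-\beta+d\theta).
\end{equation}

We first show that exactness of $C_{k+1}$ passes to a state with one more pair.

\begin{Lemma}\label{lem:inherit}
Let $xy$ be as above. Suppose that $C_k(\MS)$ is $q$-exact and that $C_{k+1}(\MS+A)$ is $(q+2)$-exact for all $A\subseteq\{x,y\}$. Then:
\begin{enumerate}
\item $D_k$ is $q$-exact;
\item $C_{k+1}(\MS[x\to y])$ is $(q+2)$-exact;
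\item if $\MS$ has a third free vertex $w$, then $C_{k+1}(\MS[xy])$ is $(q+2)$-exact.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\gamma\in D_k$ be a cocycle of degree at most $q$. Since $e_xe_yF_{k+1}$ is $(q+2)$-exact, $\gamma=d\zeta$ with $\zeta\in F_{k+1}$. Then $\ell\zeta=\gamma+e_x\zeta+e_y\zeta$ is a cocycle of $C_k(\MS)$, and hence a coboundary. By \eqref{eq:diff}, $\gamma\in dD_k$.

(2) A cocycle $\alpha$ of degree at most $q+2$ is a coboundary $\ell(e_y\xi+e_xe_y\theta)$ in $C_{k+1}(\MS+y)$. Then $\alpha-\ell(e_y\xi)$ is a cocycle in $e_xe_yD_k$, and (1) applies.

(3) A cocycle $\alpha$ of degree at most $q+2$ is a coboundary $\ell(\eta+e_x\beta+e_y\xi+e_xe_y\theta)$ in $C_{k+1}(\MS)$, and $d\eta=0$. Put $\zeta=\partial_w\eta\in D_k$, so that $d\zeta=\eta$. Then $e_x\eta+e_xe_y\zeta$ and $e_y\eta-e_xe_y\zeta$ are cocycles of $C_{k+1}(\MS+x)$ and $C_{k+1}(\MS+y)$, respectively. They are coboundaries, so $\eta=d\beta'=d\xi'$ with $\beta'\in A_{k+1}$ and $\xi'\in B_{k+1}$. Now
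\[
\alpha-\ell\big(e_x(\beta-\beta')+e_y(\xi-\xi')\big)
\]
is a cocycle in $e_xe_yD_k$, and (1) applies again.
\end{proof}

The next lemma is the main reduction. It allows us either to put a free vertex into $W$ or to pair it with a neighbor.

\begin{Lemma}\label{lem:reduce}
Let $x\in X$ be a free vertex with no paired neighbor. For $y\in N(x)$, let $\MS_y$ be $\MS$ with $W$ replaced by $W-y$. Suppose that
\begin{enumerate}
\item $C_k(\MS+x)$ and all $C_k(\MS_y[xy])$ are $q$-exact;
\item $C_{k+1}(\MS+x)$ and all $C_{k+1}(\MS+x+y)$ are $(q+2)$-exact.
\end{enumerate}
Then $C_k(\MS)$ is $q$-exact.
\end{Lemma}

\begin{proof}
Write $C_j(\MS)=\Del_j\oplus e_x\Lk_j$, where $\Del_j$ and $\Lk_j$ do not involve $x$ and have differential $\ell'=\ell-e_x$. Thus $C_j(\MS+x)=e_x\Lk_j$ and $\Lk_{k+1}\subseteq\Del_k$. Let $\gamma+e_x\eta$ be a cocycle of $C_k(\MS)$ of degree at most $q$, so that $\gamma=\ell'\eta$. By (1), it suffices to show that $\gamma$ is a coboundary in $\Del_k$.

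\medskip
\noindent\textbf{Step 1: Decomposition of $\gamma$.}
For an admissible set $Z\not\ni x$, call $y\in Z\cap N(x)$ a \emph{guard} if it is reducing for $\bar Z$. By (R2), $f(Z+x)>f(Z)$ exactly when $Z$ has a guard. Order $N(x)$ and write $\eta=\eta_0+\sum_y\eta_y$. Here $\eta_0\in\Del_k$, and $\eta_y$ is supported on sets with $f=k-1$ whose first guard is $y$. Write
\[
\ell'\eta_y=\gamma_y+\omega_y,
\]
with $\gamma_y$ supported where $f=k$, and $\omega_y$ where $f=k-1$. Since $\gamma\in\Del_k$, we have $\sum_y\omega_y=0$ and $\gamma=\ell'\eta_0+\sum_y\gamma_y$.

We claim that every $Z'\in\supp\omega_y$ has two guards that together form a reducing set for $\bar Z'$. Write $Z'=Z+w$ with $Z\in\supp\eta_y$. By (R1), all guards of $Z$ are guards of $Z'$, and $\{\bar w,y\}$ is reducing for $\bar Z'$. Suppose that the claim fails for $Z'$, and let $y'\ne y$ be a guard of $Z'$. Then $y'\ne\bar w$, and $\{\bar w,y'\}$ is reducing for $\bar Z'$ by Lemma \ref{lem:exchange}. Thus $y'$ is a guard of $Z$. It follows that $y$ is the first guard of $Z'$. So $Z'$ occurs in only one of the $\omega_y$, contradicting $\sum_y\omega_y=0$.

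By the claim and Lemma \ref{lem:exchange}, each $Z'\in\supp\omega_y$ has two properties:
\begin{itemize}
\item[(a)] if $f(Z'+w')=k$ with $w'\ne x$, then $Z'+w'$ has a guard;
\item[(b)] $Z'-y$ has a guard, in the state $\MS_y$.
\end{itemize}

\medskip
\noindent\textbf{Step 2: Making the summands closed.}
The cocycle $\ell'\gamma_y=-\ell'\omega_y$ is supported where $f=k$. By (a) it lies in $\Lk_{k+1}$, and it is divisible by $e_y$. By (2), $\ell'\gamma_y=\ell'\chi_y$ for some $\chi_y\in\Lk_{k+1}$ divisible by $e_y$. The sum $\sum_y\chi_y$ is a cocycle of $\Lk_{k+1}$, and so a coboundary by (2). It remains to show that each cocycle $\gamma_y-\chi_y$ is a coboundary in $\Del_k$.

\medskip
\noindent\textbf{Step 3: Passing to the open pair.}
Use the complexes $A_j,B_j,D_j,F_j$ of $\MS_y$ and $xy$. Write
\[
\eta_y=e_y\theta,\qquad \gamma_y-\chi_y=e_y\xi,\qquad \omega_y+\chi_y=-e_y\beta.
\]
Then $\theta\in D_{k-1}$ and $\xi\in B_k$. Also $\beta\in A_k$, by (b) and the inclusion $F_{k+1}\subseteq A_k$. We have $d\xi=0$ and $\xi-\beta+d\theta=0$. By \eqref{eq:diff}, $e_x\beta+e_y\xi+e_xe_y\theta$ is a cocycle of $C_k(\MS_y[xy])$. It is a coboundary by (1), so $\xi\in dB_k$. Since $e_yB_k\subseteq\Del_k$, the proof is complete.
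\end{proof}

An open pair would prevent us from applying Lemma \ref{lem:reduce} to the other free neighbors of $y$. The following lemma shows that a pendant pair suffices when such a neighbor exists.

\begin{Lemma}\label{lem:open}
Let $xy$ and $x'y$ be distinct edges with free ends, where $y\in Y$. Suppose that $C_k(\MS[x\to y])$, $C_k(\MS+x)$ and $C_k(\MS+x')$ are $q$-exact. Suppose also that $C_{k+1}(\MS+A)$ is $(q+2)$-exact for every $A\subseteq\{x,x',y\}$ meeting $\{x,x'\}$. Then $C_k(\MS[xy])$ is $q$-exact.
\end{Lemma}

\begin{proof}
Let $\alpha=e_x\beta+e_y\xi+e_xe_y\theta$ be a cocycle of degree at most $q$. It suffices to show that $\beta\in dA_k$, since $\alpha$ is then cohomologous to a cocycle of $C_k(\MS[x\to y])$. We use the subscript $0$ for the terms not involving $x'$.

By Lemma \ref{lem:inherit}(1), applied to $\MS+x$ and $x'y$, the cocycle $\beta_0$ is a coboundary in $(A_k)_0$. After changing $\alpha$ by a coboundary we may assume that $\beta_0=0$. Then
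\[
\alpha'=\ell(e_y\theta_0)=e_y(\xi_0-e_{x'}\theta_0)+e_xe_y\theta_0
\]
is a cocycle of $C_k(\MS[x\to y])$, because $x'y$ is an edge. The difference $\alpha-\alpha'$ is divisible by $e_{x'}$, so it is a coboundary in $C_k(\MS+x')$. By \eqref{eq:diff}, $\beta=\eta-d\beta'$, where $\beta'\in A_k$ and $\eta\in D_k$ is a cocycle divisible by $e_{x'}$. Lemma \ref{lem:inherit}(1), applied to $\MS+x'$ and $xy$, gives $\eta\in dD_k$. Hence $\beta\in dA_k$.
\end{proof}

Pendant pairs also describe an operation on graphs.

\begin{Corollary}\label{cor:leaf}
Let $xy$ be an edge of $G$, and obtain $G'$ by deleting all other edges at $x$. If $g_G(k)>s$ and $g_G(k+1)>s$, then $g_{G'}(k+1)>s$.
\end{Corollary}

\begin{proof}
Name the sides so that $x\in X$, and put $q=2k+s$. First let $x\notin W$, and let $\MS$ be the state with set $W-y$ and no pairs. The terms of $C_{k+1}(G',W)$ involving $y$ form the subcomplex $C_{k+1}(\MS[x\to y])$, and $\partial_x$ contracts the quotient. So $C_{k+1}(G',W)$ is $(q+2)$-exact by Lemma \ref{lem:inherit}(2). The case $x\in W$ follows from \eqref{eq:ses} for $G'$, since $G'-x=G-x$ and $g_{G-x}(k+1)\ge s$ by \eqref{eq:del}.
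\end{proof}

\section{From complete states to dominating sets}\label{sec:dom}

A state is \emph{complete} if every free vertex of $X$ is adjacent to the vertex $y_i$ of some pendant pair. We now turn cohomology of a complete state into a dominating set. The proof separates an induced subgraph $G[U]$ from $G-N[U]$, a pattern that also occurs in the formula of \cite{WL} for ordinary powers.

\begin{Theorem}\label{thm:dom}
Let $\MS$ be a complete state with $H^{2k+s}\big(C_k(\MS)/C_{k+1}(\MS)\big)\ne0$. Then $G$ has a dominating set $U^*$ such that
\[
\kappa(U^*)\le k+s\qquad\text{and}\qquad\kappa(U^*)-c(U^*)\le k.
\]
\end{Theorem}

\begin{proof}
Let $e_v^+$ and $\partial_v^+$ be the parts of the operators $e_v$ and $\partial_v$ on $E$ that raise $\delta$ by one. They anticommute pairwise and square to zero. To see this, take the part raising $\delta$ by two in the usual relations.

Put $\tau_i=e_{x_i}e_{y_i}$. Then $\MG=\bigoplus_{j\ge0}C_j(\MS)/C_{j+1}(\MS)$ has a basis of elements $\tau_Pe_Z$, where $P$ indexes the pairs contained in an admissible set and $Z$ is the rest of that set. The differential is
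\[
\sum_{v\text{ unpaired}}e_v^++\sum_i\tau_i(\partial_{y_i}^+-\partial_{x_i}^+).
\]
We give $\tau_Pe_Z$ \emph{level} $\nu(Z)+|P|$ and \emph{height} $\delta(Z)$. By hypothesis, $\MG$ has cohomology in level $k$ and height $s$.

\medskip
\noindent\textbf{Step 1: A larger model.}
Regard the $\tau_i$ as new commuting variables. Adjoin commuting variables $z_v$ and exterior variables $\varepsilon_v$, and let $\iota_v$ be contraction with respect to $\varepsilon_v$. The operator
\[
\mathfrak d=\sum_v(e_v^++z_v\partial_v^++z_v\iota_v)+\sum_i\tau_i(\iota_{x_i}-\iota_{y_i})
\]
squares to zero. For a monomial $\tau^az^be_Z\varepsilon_J$, put $T=Z\cup\supp b$. We call the vertices in $T\cup J$ \emph{used}, and those in $J$ \emph{marked}. Let $n_i$ be $a_i$ plus the number of used ends of the $i$-th pair. No term of $\mathfrak d$ decreases $n_i$.

Consider the monomials that use all of $W$, have all $n_i\ge1$, and for each pendant pair either use $y_i$ or have $a_i\ge1$. They span a subcomplex. Let $\MK$ be its quotient by the monomials with some $n_i\ge2$. A basis monomial $\tau_Pz^be_Z\varepsilon_J$ of $\MK$ has
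\[
\text{level }\ \nu(Z)+|b|+|J|+|P|,\qquad\text{height }\ \delta(Z)-|J|.
\]
The differential preserves the level and raises the height by one, and each level is finite-dimensional.

Let $\psi=\prod_v(1-\varepsilon_v\partial_v^+)$. It preserves the set of used vertices and commutes with all $e_v^+$ and $\partial_v^+$. On unmarked monomials it satisfies $\iota_v\psi=-\psi\partial_v^+$. Hence $\psi$ induces a chain map $\MG\to\MK$ preserving level and height.

This map is a quasi-isomorphism. Indeed, filter both sides by $|T\cup J|+2|P|$. The graded complex of $\MK$ has one summand for each basis element $\tau_Pe_{Z_0}$ of $\MG$, spanned by the monomials with this $P$ and with $T\cup J=Z_0$. Filtering that summand by $\delta(Z)$ leaves the Koszul differential $\sum z_v\iota_v$. Its cohomology is spanned by $\tau_Pe_{Z_0}$. This monomial occurs in no coboundary of the summand, and it has coefficient one in $\psi(\tau_Pe_{Z_0})$.

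\medskip
\noindent\textbf{Step 2: A subcomplex containing the image.}
For a monomial of $\MK$, let $U$ be the union of the components of $G[T]$ that contain some $y_i$, and let $R=V\setminus N[U]$. Call the monomial \emph{good} if
\begin{itemize}
\item[(i)] $J\cap R\cap X$ is disjoint from $Z$ and is reducing for $Z$;
\item[(ii)] each vertex of $J\cap R\cap Y$ that is not in a pendant pair has a neighbor in $T$.
\end{itemize}
Under the terms of $\mathfrak d$, the sets $T$ and $U$ can only grow, while $J$ and $R$ can only shrink. By (R1), reducing sets remain reducing. So the good monomials span a subcomplex $\MK'$.

In every monomial occurring in $\psi(\MG)$, the whole set $J$ is disjoint from $Z$ and reducing for $Z$. Such a monomial is good, by (R2). Thus $\psi$ factors through $\MK'$, and $\MK'$ has cohomology in level $k$ and height $s$.

Filter $\MK'$ by $|U|$. The graded complex is a direct sum over the sets $U$. Fix one whose summand has cohomology in level $k$ and height $s$. In that summand $T\subseteq U\cup R$, and $T\cap R$ contains no $y_i$. No edge joins $U$ to $R$, so the summand is a tensor product
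\[
\MK_{U_1}\otimes\dots\otimes\MK_{U_c}\otimes\MR.
\]
Here $U_1,\dots,U_c$ are the components of $G[U]$. The factor $\MK_{U_i}$ is spanned by all monomials in the variables $z_v,e_v,\varepsilon_v$, $v\in U_i$, with $T=U_i$. The factor $\MR$ involves the remaining variables and carries conditions (i) and (ii). Put
\[
R_0=(R\cap X)\cup\{y\in R\cap Y:y\text{ is isolated in }G[R]\},\qquad U^*=U\cup R_0.
\]
Then $U^*$ is dominating, and the vertices of $R_0$ are isolated in $G[U^*]$. All levels are nonnegative. By the K\"unneth formula, it suffices to prove the following bounds on nonzero cohomology classes:
\begin{align}
\text{in }\MK_{U_i}:&\quad\text{level}+\text{height}\ge\kappa(U_i),\qquad\text{level}\ge\kappa(U_i)-1;\label{eq:boundU}\\
\text{in }\MR:&\quad\text{level}+\text{height}\ge|R_0|.\label{eq:boundR}
\end{align}

\medskip
\noindent\textbf{Step 3: Proof of \eqref{eq:boundU}.}
The complex $\MK_{U_i}$ is the Koszul complex on the $z_v$, with coefficients in a complex of free $K[z_v:v\in U_i]$-modules. The latter has basis $e_Z\prod_{v\in U_i\setminus Z}z_v$, for $Z\subseteq U_i$. So $\MK_{U_i}$ is quasi-isomorphic to the reduction of this free complex modulo the $z_v$.

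In the reduction, $Z$ has level $|U_i|-\rho(Z)$ and height $\delta(Z)$, and the differential removes a vertex without changing $\rho$. In level $|U_i|-j$ this is the relative chain complex of $(\Sigma_j(U_i),\Sigma_{j-1}(U_i))$. By Lemma \ref{lem:secant}, it can have homology only in height $0$ with $j\le j^*(U_i)$, or in height $1$ with $j-1\le j^*(U_i)$. This gives \eqref{eq:boundU}.

\medskip
\noindent\textbf{Step 4: Proof of \eqref{eq:boundR}.}
For each pair disjoint from $U$, choose a \emph{pivot} $p_i$. Take $p_i=y_i$ if the pair is pendant or $x_i\in R$, and $p_i=x_i$ otherwise. A pivot never lies in $T$. Filter $\MR$ by $\delta(Z)+|b|$ minus the number of marked vertices that are not pivots. Only the terms $\pm\tau_i\iota_{p_i}$ of the differential remain.

Replacing $\varepsilon_{p_i}$ by $\tau_i$ preserves goodness. The reverse replacement preserves it too, unless the pair is open, $p_i=y_i\in R$, and $y_i$ has no neighbor in $T$. This exception does not depend on the other marks. The graded complex therefore splits into single monomials and nonempty tensor products of exact two-term complexes. So in any bidegree where $\MR$ has cohomology, there is a monomial $\mu=\tau_Pz^be_Z\varepsilon_J$ of $\MR$ with the following properties: no pivot is used, and every $i\in P$ is an open pair with $x_i\in R$.

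It follows that $y_i\in U$ for every pendant pair. By completeness, each $x\in R\cap X$ lies in $W$ or in an open pair. In either case $x$ is used in $\mu$, or $x=x_i$ with $i\in P$.

Now let $y\in R_0\cap Y$. It has no neighbor in $U\cup R$, so by (ii) it is never marked. If $y$ were free, $\MR$ would have the exact tensor factor $K[z_y]\otimes\bigwedge(e_y)$, with differential $e_y$. If $y=y_i$, then the pivot is $x_i\notin R$. In that case $\mu$ would use $y_i$, which is neither marked nor in $T$. Thus $y\in W$, and therefore $y\in Z\cup\supp b$.

Put $J'=J\cap R\cap X$. We have shown that every vertex of $R_0$ lies in $Z\cup J'$, lies in $\supp b$, or equals some $x_i$ with $i\in P$. By (i), $\rho(Z)=\rho(Z\cup J')$. Since $R_0$ is independent, the level and height of $\mu$ add up to
\[
\rho(Z)+|b|+|P|\ge|(Z\cup J')\cap R_0|+|\supp b|+|P|\ge|R_0|.\qedhere
\]
\end{proof}

\section{The normalized depth function of bipartite graphs}\label{sec:main}

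We can now state and prove the main result.

\begin{Theorem}\label{thm:main}
Let $G$ be a bipartite graph and $1\le k<\nu(G)$. Then $g_G(k+1)\le g_G(k)$. Equivalently,
\[
\depth\big(S/I(G)^{[k+1]}\big)\le\depth\big(S/I(G)^{[k]}\big)+2.
\]
\end{Theorem}

We record a consequence before giving the proof.

\begin{Corollary}\label{cor:edge}
If $xy$ is an edge of a bipartite graph $G$ and $1\le k\le\nu(G-x-y)$, then $g_G(k+1)\le g_{G-x-y}(k)$.
\end{Corollary}

\begin{proof}
If $g_G(k+1)>r$, then $g_G(k)>r$ by Theorem \ref{thm:main}. Apply Lemma \ref{lem:inherit}(1), with $q=2k+r$, to all states without pairs in which $x$ and $y$ are free. This gives $g_{G-x-y}(k)>r$.
\end{proof}

An isolated vertex adds one to every value of $g_G$. It therefore suffices to prove the following statement for every $r\ge0$.
\begin{quote}
$(\mathrm M_r)$ If $G$ is bipartite without isolated vertices, $1\le k<\nu(G)$ and $g_G(k+1)>r$, then $g_G(k)>r$.
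\end{quote}
Statement $(\mathrm M_0)$ is Theorem \ref{thm:zero}. For the rest of the section, fix $r\ge1$ and assume $(\mathrm M_s)$ for all $s<r$. Let $G$ and $k$ satisfy the hypotheses of $(\mathrm M_r)$, and fix $x_0\in X$.

\subsection{A lower bound for the cost of dominating sets}

\begin{Proposition}\label{prop:cost}
Let $U$ be a dominating set of $G$ or of $G-x_0$, with $\kappa(U)-c(U)\le k$. Then $\kappa(U)>k+r$.
\end{Proposition}

\begin{proof}
Suppose that $\kappa(U)\le k+r$. Assign each vertex of the dominated graph outside $U$ to an adjacent component of $G[U]$. This partitions that graph into blocks. Discard the blocks with one vertex. Let $V_1,\dots,V_c$ be the remaining blocks, let $U_i\subseteq V_i$ be the corresponding components, and let $L=V\setminus\bigcup V_i$. With $\sigma=\sum\kappa(U_i)$ we have
\begin{equation}\label{eq:budget}
\sigma+|L|\le k+1+r,\qquad\sigma\le k+r,\qquad\sigma-c\le k.
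\end{equation}

\medskip
\noindent\textbf{Case 1: $\sigma\le k+1$.}
While $\sigma\le k$ and $L\ne\emptyset$, take $v\in L$ and a neighbor $u$ of $v$. If $u\in V_i$, add $v$ to $V_i$ and $u$ to $U_i$. If $u\in L$, create the block $\{u,v\}$ with dominating set $\{u\}$. Each step raises $\sigma$ by at most one and preserves the first inequality in \eqref{eq:budget}. We end with $\sigma\le k+1$ and $|L|\le r$.

Each $U_i$ is still a connected dominating set of its block. The product of the forms given by Lemma \ref{lem:block} is a $j$-form of $G-L$ with $j\le k+1$. Lemma \ref{lem:raise} gives $g_G(k+1)\le r$, a contradiction.

\medskip
\noindent\textbf{Case 2: $\sigma=k+1+s$ with $s\ge1$.}
By \eqref{eq:budget}, we have $s<r$, $s<c$ and $|L|\le r-s$. By \eqref{eq:del}, $g_{G-L}(k+1)>s$. Go through the vertices of all the sets $V_i\setminus U_i$, and at each of them delete all edges except one leading to $U_i$. This turns $G-L$ into a graph $H$ with components $H[V_1],\dots,H[V_c]$.

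By Lemma \ref{lem:block}, $H[V_i]$ has a $k_i$-form $\alpha_i$ with $k_i\le\kappa(U_i)$. If $\sum k_i\le k+1$, Lemma \ref{lem:raise} again gives a contradiction. So $\sum k_i=k+1+t$ with $1\le t\le s$. All intermediate graphs contain $H$, so they have no isolated vertices and have matching number greater than $k+1$. Applying $(\mathrm M_s)$ and Corollary \ref{cor:leaf} at each step, we get $g_H(k+1)>s$.

On the other hand, choose $v_i\in V_i$, and put $\eta_i=\partial_{v_i}\alpha_i$ and $\ell_i=\sum_{v\in V_i}e_v$. Then $\ell_i\eta_i=\alpha_i$. Both $\eta_i$ and $\alpha_i$ are cocycles of
\[
\MG_i=\bigoplus_jC_j(H[V_i],\emptyset)/C_{j+1}(H[V_i],\emptyset),
\]
in levels $k_i-1$ and $k_i$. The class of $\alpha_i$ is nonzero for degree reasons. Suppose that $\eta_i$ were the coboundary of $\zeta$. Then $\zeta$ would be supported on matchable sets, so $\eta_i=\ell_i\zeta$ and $\alpha_i=0$, which is false.

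Now consider
\[
\omega=(\ell_1+\dots+\ell_c)\,\eta_1\cdots\eta_{t+1}\,\alpha_{t+2}\cdots\alpha_c.
\]
It is the signed sum of the products obtained by replacing one $\eta_i$ by $\alpha_i$. Thus it is a cocycle of $C_{k+1}(H,\emptyset)$ of degree $2(k+1)+t$. Its class in $\MG_1\otimes\dots\otimes\MG_c$ is nonzero by the K\"unneth formula. Hence $g_H(k+1)\le t\le s$, a contradiction.
\end{proof}

\subsection{The induction on states}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove $(\mathrm M_r)$. Put $q=2k+r$. Call a state \emph{allowed} if $x_0$ is free and every open pair $x_iy_i$ satisfies
\[
N(y_i)\subseteq W\cup\{x_0,x_1,\dots,x_i\}.
\]
We claim that $C_k(\MS)$ is $q$-exact for every allowed state. Suppose not. Choose a counterexample $\MS$ with $m=|W\cap X|$ maximal and, subject to this, with as many pairs as possible.

\medskip
\noindent\textbf{Step 1: States with larger $W\cap X$.}
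For every allowed state with $|W\cap X|>m$, the complex $C_k$ is $q$-exact by the choice of $m$. Its complex $C_{k+1}$ is $(q+2)$-exact, by induction on the number of pairs. With no pairs, this is the hypothesis $g_G(k+1)>r$. Otherwise remove the last pair, which leaves an allowed state, and apply Lemma \ref{lem:inherit} with $w=x_0$.

\medskip
\noindent\textbf{Step 2: The state $\MS+x_0$ is complete.}
Otherwise some free vertex $x\in X-x_0$ is not adjacent to any $y_i$ of a pendant pair. Since $\MS$ is allowed, $x$ has no paired neighbor at all. Let $y\in N(x)$. Passing from $\MS$ to $\MS_y$ does not change $W\cap X$, because $y\in Y$. The state $\MS_y[x\to y]$ is allowed and has more pairs than $\MS$, so its complex $C_k$ is $q$-exact.

If $\MS_y[xy]$ is allowed, then $C_k(\MS_y[xy])$ is $q$-exact for the same reason. If it is not, then $y$ has a free neighbor $x'\notin\{x,x_0\}$, and the same conclusion follows from Lemma \ref{lem:open} and Step 1. Lemma \ref{lem:reduce} and Step 1 now show that $C_k(\MS)$ is $q$-exact, a contradiction.

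\medskip
\noindent\textbf{Step 3: Extracting a dominating set.}
Since $x_0$ is free, $\partial_{x_0}$ is a null-homotopy of the inclusion $C_{k+1}(\MS)\to C_k(\MS)$. This is an exterior version of the use of derivatives in \cite{HH}. Hence $C_k(\MS)/C_{k+1}(\MS)$ has cohomology in some degree $2k+s$ with $s\le r$.

The terms involving $x_0$ form the corresponding complex of the state $\MS+x_0$ on $G$. The quotient by these terms is the corresponding complex of $\MS$ on $G-x_0$. Both states are complete, and one of the two complexes has cohomology in degree $2k+s$. Theorem \ref{thm:dom} then contradicts Proposition \ref{prop:cost}. This proves the claim.

\medskip
\noindent\textbf{Step 4: Conclusion.}
The vertex $x_0\in X$ was arbitrary. So $C_k(G,W)$ is $q$-exact whenever $X\not\subseteq W$ and, after exchanging the sides, whenever $Y\not\subseteq W$. Only $W=V$ remains. Here $C_k(G,V)=C_{k+1}(G,V)=Ke_V$, which is $q$-exact because $g_G(k+1)>r$. By \eqref{eq:g}, $g_G(k)>r$.
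\end{proof}

\begin{thebibliography}{EHHM24}

\bibitem[Bar13]{Bar}
J.~A. Barmak.
\newblock Star clusters in independence complexes of graphs.
\newblock {\em Adv. Math.}, 241:33--57, 2013.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen--Macaulay Rings}.
\newblock Cambridge University Press, revised edition, 1998.

\bibitem[BHZN18]{BHZN}
M.~Bigdeli, J.~Herzog, and R.~Zaare-Nahandi.
\newblock On the index of powers of edge ideals.
\newblock {\em Comm. Algebra}, 46(3):1080--1095, 2018.

\bibitem[Bou89]{Bou}
A.~Bouchet.
\newblock Matchings and $\Delta$-matroids.
\newblock {\em Discrete Appl. Math.}, 24:55--62, 1989.

\bibitem[CFL25]{CFL}
M.~Crupi, A.~Ficarra, and E.~Lax.
\newblock Matchings, squarefree powers, and Betti splittings.
\newblock {\em Illinois J. Math.}, 69(2):353--372, 2025.

\bibitem[DRS24]{DRS}
K.~K. Das, A.~Roy, and K.~Saha.
\newblock Square-free powers of Cohen--Macaulay forests, cycles, and whiskered cycles.
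\newblock arXiv:2409.06021, 2024.

\bibitem[EHHM24]{EHHM}
N.~Erey, J.~Herzog, T.~Hibi, and S.~Saeedi Madani.
\newblock The normalized depth function of squarefree powers.
\newblock {\em Collect. Math.}, 75:409--423, 2024.

\bibitem[FHH23]{FHH}
A.~Ficarra, J.~Herzog, and T.~Hibi.
\newblock Behaviour of the normalized depth function.
\newblock {\em Electron. J. Combin.}, 30(2):P2.31, 2023.

\bibitem[GS26]{GS}
R.~Ghosh and S.~Selvaraja.
\newblock Cohen--Macaulay squarefree powers of edge ideals of very well-covered graphs.
\newblock arXiv:2603.02824, 2026.

\bibitem[HH13]{HH}
J.~Herzog and C.~Huneke.
\newblock Ordinary and symbolic powers are Golod.
\newblock {\em Adv. Math.}, 246:89--99, 2013.

\bibitem[Jon08]{Jon}
J.~Jonsson.
\newblock {\em Simplicial Complexes of Graphs}, volume 1928 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 2008.

\bibitem[SF23]{SF}
S.~A. Seyed Fakhari.
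\newblock An increasing normalized depth function.
\newblock arXiv:2309.13892, 2023.

\bibitem[SW26]{SW}
U.~R. Shah and B.~A. Wani.
\newblock Squarefree powers of edge ideals of threshold graphs.
\newblock arXiv:2612.20404, 2026.

\bibitem[WL26]{WL}
Z.~Wang and D.~Lu.
\newblock Depth formulas and monotonicity for powers of edge and complementary edge ideals.
\newblock arXiv:2612.10682, 2026.

\end{thebibliography}

\end{document}
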